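\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\operatorname{excess}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Near-Optimally Approximating Densest $k$-Subgraph\\ and Small Dicuts in the Sublinear Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sublinear algorithms for the densest $k$-subgraph problem with $k=n/q$, where $q$ is a large constant. Up to a constant factor, this is maximum directed cut with both sides limited to $k$ vertices. An elementary argument gives an $\Omega(1/q)$-approximation. We ask how much better one can do with truly sublinear resources.

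We show that the best ratio achievable with $n^{1-\Omega_q(1)}$ queries on \textbf{general graphs} is $q^{-3/4}$, up to a factor $O(\log^{1/4}q)$ in either direction. The algorithm needs no assumption on degrees or expansion. It also runs in the multi-pass streaming model, where the memory summed over all passes is $n^{1-\Omega_q(1)}$. The matching lower bound holds against all adaptive query algorithms, and it applies to Unique Games as well. The main ingredient of the algorithm is a randomized pruning procedure that keeps random walks away from small dense subgraphs, at about the same cost as running the walks.
\end{abstract}

\section{Introduction}

We study the \emph{densest $k$-subgraph} problem. Given a graph on $n$ vertices and $k=n/q$, the goal is to estimate the largest number of edges spanned by $k$ vertices. Up to a constant factor, this is the largest number of edges from $S$ to $T$ in any orientation of the graph, over disjoint sets with $|S|,|T|\le k$. It is thus the cardinality-constrained form of maximum directed cut. On regular graphs it is also the problem of finding the least expanding set of measure $1/q$, which underlies the Small-Set Expansion Hypothesis \cite{RST}.

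For unconstrained maximum directed cut, Azarmehr, Behnezhad, Ferrante, and Saneian \cite{ABFS} obtain a $(1/2-\varepsilon)$-approximation in one pass and $n^{1-\Omega(1)}$ space, matching the lower bound of \cite{KK}. This has since been extended to every constraint satisfaction problem (CSP): the single-pass threshold is the integrality gap of the basic linear program \cite{ABF,FMWb,STV}. These algorithms simulate a local algorithm of constant radius, and constant radius is also all that helps with $o(\sqrt n)$ queries, or when passes times space is $o(\sqrt n)$ \cite{Yos11,FMWa,FMWb}.

Between $\sqrt n$ and $n$ the situation changes, because an adaptive algorithm can find long cycles. The positive results that we know of in this range concern nearly satisfiable instances or expanders, and they do not come with matching thresholds. This leaves the following question.
\begin{quote}
\emph{What is the best approximation achievable on general graphs by adaptive algorithms with truly sublinear resources?}
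\end{quote}

We answer it for densest $k$-subgraph in the query model, up to a factor $O(\sqrt{\log q})$.

\begin{theorem}\label{thm:alg}
For every $q\ge2$ and $\beta>0$ there are $\delta>0$ and a randomized algorithm that, on any graph, outputs an $\Omega(q^{-3/4}\log^{-1/4}q)$-approximation of densest $(n/q)$-subgraph with probability at least $2/3$, using $n^{1-\delta}$ queries. In the streaming model, it makes at most $n^\beta$ passes, and the amounts of memory used in these passes add up to at most $n^{1-\delta}$ bits.
\end{theorem}

\begin{theorem}\label{thm:lb}
There is an absolute constant $C$ such that, for every large enough $q$ and every $\delta>0$, no algorithm making $n^{1-\delta}$ queries outputs a $Cq^{-3/4}\log^{1/4}q$-approximation of densest $(n/q)$-subgraph with probability $2/3$. This holds even on regular graphs of degree $O(q\log q)$. The same bound holds for Unique Games with alphabet size $q$.
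\end{theorem}

To our knowledge, nothing better than the elementary ratio $\Omega(1/q)$ was known in either sublinear model. That ratio comes from combining the $k$ vertices of largest degree with a random set \cite{FKP}.

The results have three limitations. Theorem~\ref{thm:lb} is a query lower bound, and we do not prove it for streaming. Theorem~\ref{thm:alg} bounds queries and memory but not running time, which is exponential. Finally, we do not know whether the ratio $q^{-3/4}$ is attainable for Unique Games.

\subsection{Further Related Work}

Collisions between random walks were introduced to sublinear algorithms by Goldreich and Ron \cite{GR}, who test bipartiteness with $\widetilde O(\sqrt n)$ queries. Fei and Rubinfeld \cite{FR} do so in $O(\log n)$ passes. Yoshida \cite{Yos26} gives tolerant testers for bipartiteness and Unique Games, and Peng and Yoshida \cite{PY} treat Max-Cut and Unique Games on expanders. The closest algorithmic work on small sets is that of Li and Peng \cite{LP}, who test small-set expansion with a quadratic gap in conductance. Our sets of interest have conductance $1-q^{-\Theta(1)}$, where such guarantees give no information.

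The closest lower bound is that of Chiplunkar, Kapralov, Khanna, Mousavifar, and Peres \cite{CKKMP}, who show that detecting $\varepsilon$-noisy parities on a random regular graph takes $n^{1/2+\Omega(\varepsilon)}$ queries. Our hard distribution is a large-alphabet version of theirs. Linear lower bounds are known for CSPs that support pairwise independence \cite{BOT,FMWb}. In polynomial time, the best known ratio for general $k$ is $n^{-1/4-\varepsilon}$ \cite{BCCFV}.

\section{Technical Overview}

\subsection{Background}

Consider a tree-like $D$-regular graph with a planted set $S$ that keeps a $\lambda$ fraction of its edges inside. Explore balls of radius $t$ around $\ell$ random \emph{landmarks}. Two balls meet with probability about $D^{2t}/n$, and then membership in $S$ of their centers has correlation about $\lambda^{2t}$. The Kesten--Stigum criterion \cite{KS} suggests that these correlations reveal $S$ once $\ell D^{2t}\lambda^{4t}\gg n$. The exploration then costs
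\[
\ell D^t\approx n\,(D\lambda^4)^{-t},
\]
which is truly sublinear for $t=\Theta(\log n)$ if $D\lambda^4\gg1$. Without a planted set, the best set of measure $1/q$ keeps roughly a $1/D+1/q$ fraction of its edges. The worst case is $D\approx q$ and $\lambda\approx q^{-1/4}$, and this gives the ratio $q^{-3/4}$.

A general graph is not tree-like. Arora, Barak, and Steurer \cite{ABS} handle this in subexponential time: either the graph has small non-expanding sets, or its top eigenspace has low dimension and can be enumerated. We follow the same plan, but we have to carry it out without reading most of the graph.

\subsection{Our Techniques}

\paragraph{Cores.} Call a set a \emph{core} if it induces a subgraph of large minimum degree. If small cores cover $k$ vertices, their union is already a good solution. Otherwise we would like to delete them, since even rare cores make walks collide far too often. The difficulty is the cost. Walks of length $t$ are affected by cores of radius about $t$, and checking each visited vertex for such a core costs more than the walks save. We therefore delete only cores of a much smaller radius. By the pigeonhole principle, we can choose the scale so that the remaining relevant cores cover a tiny constant fraction of the vertices.

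\paragraph{Pruning by levels.} We then build nested sets $V=U_0\supseteq U_1\supseteq\dots\supseteq U_t$. A walk is required to be in $U_j$ when it is $j$ steps away from the point where two walks meet. Membership in $U_j$ is decided by a collision test that costs $O(D)^j$. A ball has many vertices only where $j$ is small, so the tests cost about as much as the ball. The test removes a vertex with probability that grows with its collision count. This bounds the total number of collisions that the cores can cause, and hence the number of removed vertices. Recursive level tests with early stopping appear in the matching algorithm of \cite{KMNT}.

\paragraph{Keeping the signal.} The pruned walk is a product of different operators, so it has no useful spectral decomposition. Because the sets $U_j$ are nested, however, the norms along the product are log-convex. This is enough to show that a dense set has a large projection on the top singular space. Vectors in that space are described by one number per landmark, and we test all descriptions on a single sample.

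\paragraph{The lower bound.} The likelihood ratio is a sum over the leafless subgraphs of the explored graph. In a second-moment calculation each edge has weight $\lambda^2$, and the explored graph has spectral radius $O(\sqrt D)$. This again gives the condition $D\lambda^4\ll1$. A direct second-moment calculation is not valid for adaptive algorithms. We replace it with a martingale argument that loses a polylogarithmic factor only on the rare queries that return a vertex seen before.

\section{Preliminaries}

\paragraph{The problem.} Graphs may have parallel edges but no loops. The input $G$ has $n$ vertices and $1\le m\le\operatorname{poly}(n)$ edges, and $k=n/q$ is an integer. We write $e(S)$ for the number of edges inside $S$, and $\opt(G)=\max_{|S|=k}e(S)$. An $\alpha$-approximation is a number in $[\alpha\,\opt(G),\opt(G)]$. Throughout, $q$ is fixed and $n\to\infty$, and \emph{w.h.p.}\ means with probability $1-o(1)$.

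\paragraph{The models.} A query algorithm knows $n$ and $m$. It may ask for the degree of a vertex, for the $i$-th neighbor of a vertex, or for a uniformly random edge. A \emph{round} is a batch of queries made in parallel. A streaming algorithm sees the edges in a fixed adversarial order. It can answer a round in one pass with $O(\log n)$ bits per query.

Taking a random $k$-subset gives $\opt(G)\ge m/(2q^2)$, as well as the following fact.

\begin{proposition}\label{prop:shrink}
If a set $S$ has at most $6k$ vertices, then $\opt(G)\ge e(S)/40$.
\end{proposition}

We use the following form of the Chernoff bound. Its hypergeometric case is due to Hoeffding \cite{Hoe}.

\begin{proposition}\label{prop:chernoff}
If $Z$ is a sum of independent Bernoulli, Poisson, or hypergeometric variables and $x\ge6\,\E Z$, then $\Pr(Z\ge x)\le2^{-x}$.
\end{proposition}

Vector norms are Euclidean. For matrices, $\norm{\cdot}$ is the operator norm and $\norm{\cdot}_F$ is the Frobenius norm.

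\begin{proposition}\label{prop:orient}
If a graph of maximum degree at most $D$ has an orientation with out-degrees at most $\kappa$, then its adjacency matrix has norm at most $2\sqrt{\kappa D}$.
\end{proposition}
\begin{proof}
Write the matrix as $O+O^{\top}$, where $O$ is nonnegative with row sums at most $\kappa$ and column sums at most $D$. Then $\norm{O}\le\sqrt{\kappa D}$.
\end{proof}

\section{Basic Setup and Initialization}\label{sec:setup}

\subsection{Constants}

We assume that $q$ exceeds a large absolute constant. For smaller $q$, the output $m/(2q^2)$ suffices. The algorithm uses the following constants.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\kappa$ & $d$ & $D$ & $r$ & $\lambda$ & $\gamma$ & $\alpha$\\\hline
$\lceil200\ln(eq)\rceil$ & $\kappa q$ & $2d$ & $\sqrt{8/q}$ & $16(\kappa/q)^{1/4}$ & $D^{-7}$ & $1/(30720\lambda q)$\\\hline
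\end{tabular}
\end{center}
Here $\kappa$ is the degree of a core, $D$ bounds the degrees after sparsification, $r$ is the rate at which walks spread away from cores, and $\lambda$ is the strength of the signal. We will use
\begin{equation}\label{eq:constants}
2\sqrt{\kappa/D}=r/2,\qquad r^{-2}\le D,\qquad D(r/\lambda)^4=1/512,\qquad 1/q\le\lambda<1 .
\end{equation}

\begin{definition}
A \emph{core} of a graph is a nonempty vertex set that induces a subgraph of minimum degree at least $\kappa$.
\end{definition}

\subsection{Sparsifying the Input Graph}

Fix a guess $\tau\ge m/(4q^2)$ for $\opt(G)$. Our task is to accept if $\opt(G)\ge\tau$ and to reject if $\opt(G)<\alpha\tau$. Set
\[
\sigma=\frac{64\lambda dk}{\tau},\qquad\text{so that}\qquad \alpha\tau=\frac{\kappa k}{480\sigma}.
\]
A vertex is \emph{heavy} if its degree exceeds $d/\sigma$, and \emph{light} otherwise. Let $H$ be the set of heavy vertices. To form the graph $G'$, take an independent $\mathrm{Poisson}(\sigma)$ number of copies of each edge that has a light endpoint. Then delete all copies at light vertices that received more than $D$ copies.

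\begin{lemma}\label{lem:sparsify}
The graph $G'$ has the following properties.
\begin{enumerate}
\item If $\opt(G)<\alpha\tau$, then w.h.p.\ $\opt(G')<\kappa k/80$.
\item Fix at least $\tau/2$ edges of $G$, each with a light endpoint. With probability at least $0.98$, the graph $G'$ contains at least $14\lambda Dk$ copies of them.
\item W.h.p., the adjacency list in $G'$ of any light vertex can be produced on demand with $O_q(\log n)$ queries in $O(1)$ rounds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The number of copies drawn inside a $k$-set is Poisson with mean below $\kappa k/480$. By Proposition~\ref{prop:chernoff}, it reaches $\kappa k/80$ with probability at most $2^{-2.5k\ln(eq)}$. There are at most $(eq)^k$ such sets.

(2) The number of copies drawn is Poisson with mean at least $\sigma\tau/2=16\lambda Dk$, so it is concentrated. Given one copy, the number of other copies at a light endpoint is Poisson with mean at most $d$. Hence the copy is deleted with probability at most $2e^{-d/3}$. Apply Markov's inequality.

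(3) To \emph{open} a light vertex $v$, draw $\mathrm{Poisson}(\sigma\deg v)$ uniformly random edges at $v$. Discard those that lead to vertices opened earlier, and add the copies at $v$ that were drawn when those vertices were opened. This produces the copies at $v$ with the correct joint distribution. If there are at most $D$ of them, open the light neighbors of $v$ to see which copies are deleted.
\end{proof}

\subsection{Witnesses}

Let $A'$ be the adjacency matrix of $G'$. For $y\colon V\to[0,1]$, define
\[
\ex(y)=\sum_{v\text{ light}}\max\{0,(A'y)(v)-\kappa\}.
\]
We call $y$ a \emph{witness} if $\sum_vy(v)\le4k$ and $\ex(y)\ge2\kappa k$.

To \emph{test} a finite family $\mathcal Y$ of functions, sample $O_q(\log|\mathcal Y|+\log n)$ uniform vertices. Evaluate every $y\in\mathcal Y$ on them and on the $G'$-neighbors of the light ones. All summands in $\sum_vy(v)$ and $\ex(y)$ lie in $[0,D]$. So w.h.p.\ this estimates both quantities to within $k/2$, for all $y\in\mathcal Y$ at once. The test accepts if for some $y$ the first estimate is at most $4.5k$ and the second is at least $1.5\kappa k$.

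\begin{lemma}\label{lem:witness}
W.h.p.\ the test accepts if $\mathcal Y$ contains a witness, and accepts only if $\opt(G')\ge\kappa k/80$.
\end{lemma}
\begin{proof}
The first claim is immediate. If the test accepts, then some $y$ has $\sum_vy(v)\le5k$ and $\ex(y)\ge\kappa k$. Let $T$ consist of the $k$ largest coordinates of $A'y$. Either they all exceed $\kappa$, or they include every coordinate that does. In both cases $\one_T^\top A'y\ge\kappa k$. By linearity, we may replace $y$ with the indicator of a set $T'$ of size at most $5k$. Then $T\cup T'$ spans at least $\kappa k/2$ edges of $G'$, and Proposition~\ref{prop:shrink} applies.
\end{proof}

\section{Pruning a Locally Sparse Graph}\label{sec:prune}

In this section and the next, $\Gamma$ is an $n$-vertex graph of maximum degree at most $D$, accessed by adjacency-list queries. We fix $t=\Theta_q(\log n)$ with $D^{2t}\le n$, and we make the following assumption.
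\begin{quote}
$(\ast)$ Some set $B$ of at most $\gamma n$ vertices meets every core of $\Gamma$ that is contained in a ball of radius $2t$.
\end{quote}
The algorithm does not know $B$. Let $B^+$ consist of $B$ and its neighbors. Let $A$ be the adjacency matrix of $\Gamma$, and let $P=A/D$. A \emph{walk} crosses each incident edge with probability $1/D$ and dies with the remaining probability.

\begin{lemma}\label{lem:local}
If $f$ is supported in a ball of radius $2t-1$ and vanishes on $B^+$, then $\norm{Pf}\le(r/2)\norm f$.
\end{lemma}
\begin{proof}
Both $f$ and $Pf$ are supported in a ball of radius $2t$ with $B$ removed. This set contains no core. Repeatedly removing a vertex of degree below $\kappa$ therefore orients its edges with out-degrees below $\kappa$. Apply Proposition~\ref{prop:orient} and \eqref{eq:constants}.
\end{proof}

We define random sets $V=U_0\supseteq U_1\supseteq\dots\supseteq U_t$. Let $I_j$ be the diagonal projection onto $U_j$, and put
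\[
a_0=I,\qquad \hat a_j=Pa_{j-1},\qquad a_j=I_j\hat a_j,\qquad b_j=a_ja_j^\top,\qquad N_j=\sqrt\gamma\,r^{-2j}.
\]
A walk $v_0,v_1,\dots$ is \emph{$i$-valid} if $v_h\in U_h$ for all $h\le i$. Thus $a_i(z,v)$ is the probability that a walk from $v$ is $i$-valid and is at $z$ at time $i$. The set $U_j$ consists of the vertices of $U_{j-1}$ that pass the following test. Each test uses fresh randomness, and its outcome is stored.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1: the level-$j$ test of a vertex $u\in U_{j-1}$.}
\begin{enumerate}
\item Compute the row $\hat a_j(u,\cdot)$.
\item From each vertex $v$, launch $\mathrm{Poisson}(N_j\hat a_j(u,v))$ independent walks of length $j$. Discard those that die.
\item For $i=0,1,\dots,j-1$, let $C_i$ be the number of unordered pairs of $i$-valid walks with the same final vertex. If $C_i\ge(2D)^{j-1-i}$, stop and \emph{remove} $u$.
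\item If $u$ was not removed, it passes.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:cost}
W.h.p., any row of $a_t$ can be computed with $O((12D)^t\log n)$ queries to $\Gamma$ in at most $4^t$ rounds.
\end{lemma}
\begin{proof}
Let $T_j$ be the number of queries needed to decide whether $u\in U_j$ and, if so, to compute $a_j(u,\cdot)$. We first check that $u\in U_{j-1}$. Step 1 explores the ball of radius $j$ and, for $1\le i<j$, needs level $j-i$ for at most $D^i$ vertices. W.h.p.\ every test launches $O(D^j\log n)$ walks.

To compute $C_i$ from $C_{i-1}$, we need level $i$ only for the walks in the pairs counted by $C_{i-1}$. Since the test has not stopped, there are fewer than $2(2D)^{j-i}$ of them. Altogether,
\[
T_j\le O(jD^j\log n)+\sum_{i=1}^{j-1}4(2D)^iT_{j-i}.
\]
As $\sum_{i\ge1}4\cdot6^{-i}<1$, this gives $T_j=O((12D)^j\log n)$. The recursive calls before Step 2 can run in parallel, and so can those for each $i$ in Step 3. The number of rounds therefore satisfies $\rho_j\le2j+\rho_{j-1}+\sum_{i<j}\rho_i$ with $\rho_0=0$. This gives $\rho_j\le4^j$.
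\end{proof}

Next, we show that surviving vertices have few collisions. Let $w_j(u)=N_j^2\sum_zb_j(u,z)^2$.

\begin{lemma}\label{lem:survive}
Every vertex $u$ satisfies $\E\sum_{j=0}^tw_j(u)\le33$. Moreover, w.h.p.\ $w_t(u)\le\log^4n$ for all $u$.
\end{lemma}
\begin{proof}
Condition on the levels below $j$, and let $u\in U_{j-1}$. The numbers of $(j-1)$-valid walks ending at the various vertices $z$ are independent Poisson variables with means $\nu_z=N_j(Pb_{j-1}P)(u,z)$. Let $\mu=\sum_z\nu_z^2$. Since $b_j=I_jPb_{j-1}PI_j$, we have $w_j(u)\le\mu\cdot\one[u\in U_j]$.

Passing requires $C_{j-1}=0$. Using $\nu-\ln(1+\nu)\ge\nu^2/(2+2\nu)$ and $\nu_z\le\sqrt\mu$, the probability $s$ of passing satisfies
\[
s\le\prod_z(1+\nu_z)e^{-\nu_z}\le e^{-x},\qquad\text{where }x=\frac{\mu}{2+2\sqrt\mu}.
\]
The second claim follows by a union bound. For the first, $\mu\le\max\{4x,16x^2\}\le32(e^x-1)$, and so $\mu s\le32(1-s)$. Thus $\E w_j(u)$ is at most $32$ times the probability that $u$ is removed at level $j$. These events are disjoint for different $j$, and $w_0(u)=\gamma\le1$.
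\end{proof}

\begin{lemma}\label{lem:removed}
Under $(\ast)$, with probability at least $0.99$ we have $|V\setminus U_t|\le\lambda k$.
\end{lemma}
\begin{proof}
Let $M_0=\gamma n$, and let $M_j=N_j^2\norm{Pb_{j-1}P}_F^2$ for $j\ge1$. Then $N_j^2\norm{b_j}_F^2\le M_j$ for all $j$.

\emph{Bounding the $M_j$.} Write $b_{j-1}=b'+b''$, where $b'$ keeps the entries whose row and column are both outside $B^+$. Each column of $b'$, and each row of $Pb'$, is supported in a ball of radius $2j-1$ and vanishes on $B^+$. Two applications of Lemma~\ref{lem:local} give $\norm{Pb'P}_F\le(r^2/4)\norm{b_{j-1}}_F$. Also $\norm P\le1$, and by symmetry $N_{j-1}^2\norm{b''}_F^2\le2\sum_{u\in B^+}w_{j-1}(u)$. Hence
\[
M_j\le\frac{M_{j-1}}8+4r^{-4}\sum_{u\in B^+}w_{j-1}(u).
\]
Sum over $j$ and use Lemma~\ref{lem:survive}, $r^{-2}\le D$, and $|B^+|\le2D\gamma n$. We obtain $\E\sum_jM_j\le400D^3\gamma n$.

\emph{Bounding the removals.} Condition on the levels below $j$. In the test of $u$, the expectation of $C_i$ is $N_j^2/2$ times the squared norm of row $u$ of $\hat a_ja_i^\top P^{j-i}$. By Cauchy--Schwarz, $\norm{XY^\top}_F^2\le\norm{XX^\top}_F\norm{YY^\top}_F$ for any matrices $X,Y$. The sum of these expectations over $u$ is therefore at most
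\[
\frac{N_j^2}2\norm{\hat a_j\hat a_j^\top}_F\norm{b_i}_F\le\frac{N_j}{2N_i}\sqrt{M_iM_j}\le\frac{D^{j-i}}2\sqrt{M_iM_j}.
\]
By Markov's inequality, the expected number of vertices removed at level $j$ is at most $D\sum_{i<j}2^{-(j-i)}\sqrt{M_iM_j}$. Now sum over $j$ and use $\sqrt{M_iM_j}\le(M_i+M_j)/2$:
\[
\E|V\setminus U_t|\le D\,\E\sum_jM_j\le400n/D^3\le\lambda k/100.
\]
Markov's inequality completes the proof.
\end{proof}

\section{Learning a Witness from Landmarks}\label{sec:learn}

Write $b=b_t$. We first show that pruning does not destroy the signal of a dense set.

\begin{lemma}\label{lem:signal}
Let $S^*\subseteq U_t$ induce a subgraph of minimum degree at least $2\lambda D$, and let $x=\one_{S^*}$. Let $g$ be the orthogonal projection of $x$ onto the eigenspaces of $b$ with eigenvalue at least $\lambda^{2t}$. Then $\norm g\ge\lambda\norm x$.
\end{lemma}
\begin{proof}
Take any nonzero $f$ supported in $U_t$. Set $f_0=f$ and $f_i=I_{t-i}Pf_{i-1}$, so that $f_t=a_t^\top f$. For $1\le i<t$, the support of $f_{i-1}$ lies in $U_{t-i+1}\subseteq U_{t-i-1}$. Hence
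\[
\norm{f_i}^2=\langle Pf_i,f_{i-1}\rangle=\langle f_{i+1},f_{i-1}\rangle\le\norm{f_{i+1}}\norm{f_{i-1}}.
\]
So the ratios of consecutive norms are nondecreasing, and
\begin{equation}\label{eq:logconvex}
\frac{\norm{a_t^\top f}}{\norm f}\ge\left(\frac{\norm{I_{t-1}Pf}}{\norm f}\right)^t.
\end{equation}
The vector $g$ lies in the range of $b$, so $f=x-g$ is supported in $U_t$. By the definition of $g$, we have $\norm{a_t^\top f}\le\lambda^t\norm f$. Then \eqref{eq:logconvex} gives $\norm{I_{t-1}Pf}\le\lambda\norm f\le\lambda\norm x$. On the other hand, $I_{t-1}Px$ is at least $2\lambda$ on $S^*$. It follows that $\norm g\ge\norm{I_{t-1}Pg}\ge\lambda\norm x$.
\end{proof}

Sample independent uniform landmarks $z_1,\dots,z_\ell$, where $\ell=\lceil n\,2^t(r/\lambda)^{4t}\rceil\le n$. For $\theta\in\mathbb R^\ell$ and $\eta>0$, define
\[
h_\theta(v)=\sum_{i=1}^\ell\theta_i\,b(v,z_i),\qquad y_{\theta,\eta}(v)=\min\{1,\eta h_\theta(v)^2\}.
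\]
Let $\mathcal Y$ consist of the functions $y_{\theta,\eta}$ in which each $\theta_i$ is a multiple of $n^{-2}$ in $[-n^3,n^3]$ and $\eta$ is a power of two in $[1,n]$. Then $\log|\mathcal Y|=O(\ell\log n)$. Once the rows $a_t(z_i,\cdot)$ are stored, the single row $a_t(v,\cdot)$ determines $y(v)$ for every $y\in\mathcal Y$.

\begin{lemma}\label{lem:learn}
Assume $(\ast)$, and suppose that some set $S$ of at most $k$ vertices spans at least $7\lambda Dk$ edges of $\Gamma$. With probability at least $0.98$, some $y\in\mathcal Y$ satisfies
\[
\sum_vy(v)\le4k\qquad\text{and}\qquad\sum_{v\in S}\max\{0,(Ay)(v)-\kappa\}\ge2\kappa k.
\]
\end{lemma}
\begin{proof}
Condition on the events of Lemmas~\ref{lem:survive} and~\ref{lem:removed}. The set $S\cap U_t$ spans at least $6\lambda Dk$ edges. Repeatedly discard from it any vertex of induced degree below $2\lambda D$. The remaining set $S^*$ spans at least $4\lambda Dk$ edges, so $|S^*|\ge8\lambda k$. Take $x$ and $g$ from Lemma~\ref{lem:signal}, and put $s=\norm g$. Then $8\lambda^3k\le s^2\le k$ and $\langle g,x\rangle=s^2$.

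\emph{Approximating $g$.} We can write $g=bf$ with $\norm f\le\lambda^{-2t}s$. Choose $\theta_i=(n/\ell)f(z_i)$, and note that $|\theta_i|\le n^3$. Over the choice of landmarks, $\E h_\theta=g$ and
\[
\E\norm{h_\theta-g}^2\le\frac n\ell\sum_zf(z)^2\,\frac{w_t(z)}{N_t^2}\le\frac n\ell\cdot\lambda^{-4t}s^2\cdot\frac{r^{4t}\log^4n}\gamma\le\frac{2^{-t}\log^4n}{\gamma}\,s^2=o(s^2).
\]
The entries of $b$ are at most $1$, so rounding $\theta$ to the grid changes $h_\theta$ by $o(1)$ in norm. Thus w.h.p.\ some grid point gives a function $h$ with $\norm{h-g}\le\lambda s/2$. In particular, $\norm h\le3s/2$ and $\langle h,x\rangle\ge s^2/2$.

\emph{Rounding.} Choose the power of two $\eta$ with $k/(2s^2)<\eta\le k/s^2$, and let $y=\min\{1,\eta h^2\}$. Then $\sum_vy(v)\le9k/4$. Let $Y=\sum_{v\in S^*}y(v)$. We split $\langle h,x\rangle$ according to whether $y(v)<1$, and apply Cauchy--Schwarz to each part:
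\[
s^2/2\le\sqrt{kY/\eta}+\norm h\sqrt Y\le3s\sqrt Y.
\]
So $Y\ge s^2/36\ge(2/9)\lambda^3k$. Every vertex of $S^*$ has at least $2\lambda D$ edges into $S^*$. Therefore
\[
\sum_{v\in S^*}(Ay)(v)\ge2\lambda DY\ge(4/9)\lambda^4Dk\ge3\kappa k.
\]
Subtracting $\kappa|S^*|\le\kappa k$ proves the lemma.
\end{proof}

\section{Final Proof of Correctness}

We may assume $\beta\le1/4$. Set $J=\lceil2/\gamma\rceil$, and define the scales
\[
R_0=\lceil\delta_0\log n\rceil,\qquad t_i=\lceil(2R_i+3)\log_2D\rceil,\qquad R_{i+1}=2t_i\qquad(0\le i<J).
\]
Here $\delta_0>0$ depends only on $q$ and $\beta$, and is small enough that $(96D)^{R_J}\le n^{\beta/2}$.

Let $G^0$ be obtained from $G'$ by deleting all edges at heavy vertices. Let $B_i$ be the union of the cores of $G^0$ that are contained in a ball of radius $R_i$. Then $B_0\subseteq\dots\subseteq B_J$, and whether $v\in B_i$ is determined by the ball of radius $2R_i$ around $v$.

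\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 2: deciding the guess $\tau$.}
\begin{enumerate}
\item Estimate $|H|$ to within $k/2$. Accept if the estimate is at least $3k/2$.
\item Estimate $e(H)$ in $G$ to within $\tau/8$. Accept if the estimate is at least $3\tau/8$.
\item Estimate $|B_J|$ to within $k/2$. Accept if the estimate is at least $3k/2$.
\item Test the single function $\one_{H\cup B_J}$. Accept if the test accepts.
\item Estimate each $|B_{i+1}\setminus B_i|$ to within $\gamma n/4$, and choose the index $i$ with the smallest estimate. Let $\Gamma$ be $G^0$ with all edges at $B_i$ deleted, and let $t=t_i$.
\item Test the family $\mathcal Y$ of Section~\ref{sec:learn}. Accept if the test accepts, and reject otherwise.
\end{enumerate}
\end{minipage}}
\end{center}

Each estimate in Steps 1--5 takes $O_q(\log n)$ random vertices or edges. We condition on all of them being accurate, which holds w.h.p.

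\begin{lemma}\label{lem:sound}
If $\opt(G)<\alpha\tau$, then w.h.p.\ Algorithm 2 rejects.
\end{lemma}
\begin{proof}
Suppose Step 1 accepts. Then there are $k$ heavy vertices, and they touch at least $kd/(2\sigma)$ edges. Adding a random $k$-set captures each of these edges with probability at least $1/q$. Proposition~\ref{prop:shrink} then gives $\opt(G)\ge\kappa k/(80\sigma)\ge\alpha\tau$.

If Step 2 accepts, then $|H|\le2k$ and $e(H)\ge\tau/4$, so $\opt(G)\ge\tau/160\ge\alpha\tau$.

Suppose Step 3 accepts, so that $|B_J|\ge k$. Each core making up $B_J$ has at most $D^{R_J+1}\le k$ vertices, so some union of them has between $k$ and $2k$ vertices. This union is a core. It spans at least $\kappa k/2$ edges, which gives $\opt(G')\ge\kappa k/80$. By Lemma~\ref{lem:witness}, the same bound holds if Step 4 or Step 6 accepts. Lemma~\ref{lem:sparsify}(1) rules this out w.h.p.
\end{proof}

\begin{lemma}\label{lem:complete}
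If $\opt(G)\ge\tau$, then Algorithm 2 accepts with probability at least $0.9$.
\end{lemma}
\begin{proof}
Let $S$ be an optimal set, and suppose that Steps 1--3 do not accept. Then $|H|,|B_J|\le2k$ and $e(H)\le\tau/2$. At least $\tau/2$ edges inside $S$ thus have a light endpoint. By Lemma~\ref{lem:sparsify}(2), we may assume that $S$ spans at least $14\lambda Dk$ edges of $G'$.

Suppose first that at least half of these edges touch $H\cup B_J$, and let $y=\one_{H\cup B_J}$. Each such edge has a light endpoint whose other endpoint is in $H\cup B_J$. Hence $\ex(y)\ge7\lambda Dk-\kappa k\ge2\kappa k$. So $y$ is a witness, and Step 4 accepts.

Otherwise, $S\setminus(H\cup B_J)$ spans at least $7\lambda Dk$ edges of $\Gamma$. One of the $J$ disjoint sets in Step 5 has size at most $\gamma n/2$, so the chosen set $B=B_{i+1}\setminus B_i$ has size at most $\gamma n$. Any core of $\Gamma$ in a ball of radius $2t=R_{i+1}$ lies in $B_{i+1}$. It also avoids $B_i$, whose vertices are isolated in $\Gamma$. So $(\ast)$ holds. Since $\Gamma$ is a subgraph of $G'$, Lemma~\ref{lem:learn} shows that $\mathcal Y$ contains a witness with probability at least $0.98$. In that case Step 6 accepts.
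\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Run Algorithm 2 for each of the $O(\log q)$ guesses $\tau=m2^{-j}\ge m/(4q^2)$, one after another. Output $\alpha$ times the largest accepted guess. Some guess lies in $(\opt(G)/2,\opt(G)]$. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the output is an $(\alpha/2)$-approximation with probability at least $0.9-o(1)$. Finally, $\alpha=\Omega(q^{-3/4}\log^{-1/4}q)$.

It remains to bound the cost, where we suppress factors that depend only on $q$. Steps 1--5 use $n^\beta\polylog n$ queries in $O(\log n)$ rounds. A query to $\Gamma$ costs $D^{2R_i+3}\log n\le2^t\log n$ queries in $O(\log n)$ rounds. Step 6 computes $O(\ell\log n)$ rows of $a_t$ in parallel. By Lemma~\ref{lem:cost} and \eqref{eq:constants}, it uses $4^t\polylog n\le n^\beta$ rounds, and its number of queries is at most
\[
\ell\,(24D)^t\polylog n\le\left(n\,(3/32)^t+(24D)^t\right)\polylog n.
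\]
So for each guess, the number of rounds times the total number of queries is at most
\[
\left(n\,(3/8)^t+n^{2\beta}\right)\polylog n\le n^{1-\Omega_{q,\beta}(1)},
\]
because $t\ge\delta_0\log n$. We abort in the $o(1)$-probability event that these bounds are exceeded.

In the streaming model, each round takes one pass. The stored answers and the enumeration of $\mathcal Y$ need $\polylog n$ bits per query, and the memory is released after each guess.
\end{proof}

\section{The Lower Bound}

This section uses its own notation. Let $d=\lceil q\ln q\rceil$, $c=d^{-1/4}/40$, and $Q=\lfloor n^{1-\delta}\rfloor$.

\subsection{The Hard Distributions}

The \emph{base graph} is bipartite with $n/2$ vertices on each side. It is the union of $d$ independent uniform perfect matchings. Each edge $uv$ carries a permutation $\pi_{uv}$ of $\mathbb Z_q$, with $\pi_{vu}=\pi_{uv}^{-1}$.
\begin{itemize}
\item In the \textsc{No} distribution, the permutations are independent and uniform.
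\item In the \textsc{Yes} distribution, we first draw a uniform labeling $x\in\mathbb Z_q^n$. Independently for each edge, with probability $c$ the permutation is uniform subject to $\pi_{uv}(x_u)=x_v$, and otherwise it is uniform.
\end{itemize}
This is a Unique Games instance. Its \emph{lift} is the $d$-regular graph on the $qn$ pairs $(v,i)$, with an edge from $(u,i)$ to $(v,\pi_{uv}(i))$ for each base edge $uv$ and each $i$. We use the lift as the input, with $k=n$.

\begin{lemma}\label{lem:gap}
W.h.p.\ the lift has $\opt\ge cdn/4$ under \textsc{Yes}, and $\opt\le102\,n\ln q$ under \textsc{No}. The best labeling satisfies at least a $c/2$ fraction of the base edges under \textsc{Yes}, and at most a $6/q$ fraction under \textsc{No}.
\end{lemma}
\begin{proof}
Under \textsc{Yes}, use the labeling $x$ and the set $\{(v,x_v)\}$. Under \textsc{No}, a fixed labeling satisfies a $6/q$ fraction of the edges with probability at most $q^{-2n}$ by Proposition~\ref{prop:chernoff}, and there are $q^n$ labelings.

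For the lift, let $s=\lceil n/q\rceil$. Two sets of size $s$ on opposite sides of the base graph are joined by $2ds^2/n\le2.5s\ln q$ edges in expectation. By Proposition~\ref{prop:chernoff} and a union bound over at most $(eq)^{2s}$ pairs, w.h.p.\ no such pair is joined by more than $15s\ln q$ edges. Fix a base graph with this property.

Consider a set of $n$ lifted vertices that has $qp_v$ vertices above each $v$. Its edge count is a sum of independent hypergeometric variables with total mean $q\sum_{uv}p_up_v$. We have $p_v\in[0,1]$ and $\sum_vp_v\le s$. By bilinearity, the mean is at most $15qs\ln q\le17n\ln q$. Apply Proposition~\ref{prop:chernoff} and a union bound over at most $(eq)^n$ sets.
\end{proof}

We let the algorithm make stronger queries. A query names a base vertex and one of the $d$ matchings, and it returns the partner together with the whole permutation. One such query simulates any query to the lift. We may assume that the algorithm is deterministic and reveals exactly $Q$ distinct edges. At step $s$, call the queried vertex $u_s$ the \emph{tail} and the returned vertex $v_s$ the \emph{head}. A vertex is \emph{touched} once it is an endpoint of a revealed edge. The edge $u_sv_s$ is a \emph{hit} if its head was already touched.

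The likelihood ratio of the algorithm's view, \textsc{Yes} against \textsc{No}, is
\[
Z=\E_x\prod_{s\le Q}\bigl(1+cK_s(x)\bigr),\qquad K_s(x)=q\,\one[\pi_{u_sv_s}(x_{u_s})=x_{v_s}]-1.
\]
We will show that $Z\to1$ in probability under \textsc{No}. \emph{All probabilities below refer to \textsc{No}.} Given the past, each head is uniform over at least $n/4$ vertices.

An edge set is \emph{leafless} if no vertex has degree one in it. For a set $F$ of revealed edges, let $h(F)$ be its number of hits. Put $\Lambda=\log^3n$, and define
\[
W=\sum_{F\text{ leafless}}(16c^2)^{|F|}(q^2\Lambda)^{h(F)},
\]
where $F$ ranges over sets of revealed edges, including the empty set.

\subsection{Dealing with Adaptivity}

\begin{lemma}\label{lem:adaptive}
The ratio $|Z-1|/\sqrt W$ tends to $0$ in probability.
\end{lemma}
\begin{proof}
Whenever a non-hit is revealed, rename the labels of its head so that its permutation becomes the identity. The head is new, so this does not change $Z$. The permutation of each later hit is still uniform given the past and its endpoints. Let $\omega=e^{2\pi\mathrm i/q}$. For $\xi\in\mathbb Z_q^n$, define
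\[
Z_s(\xi)=\E_x\Bigl[\omega^{\langle\xi,x\rangle}\prod_{s'\le s}\bigl(1+cK_{s'}(x)\bigr)\Bigr].
\]
Then $Z_0(\xi)=\one[\xi=0]$ and $Z=Z_Q(0)$. We also define a majorant $W_s(\xi)$, starting from $W_0=Z_0$. Write $u=u_s$ and $v=v_s$, and let $e_u,e_v$ be the corresponding unit vectors.

\emph{Non-hits.} If $\xi_v=0$, then $Z_s(\xi)=Z_{s-1}(\xi)$, and we set $W_s(\xi)=W_{s-1}(\xi)$. Otherwise let $\xi'=\xi+\xi_v(e_u-e_v)$. Averaging over $x_v$ gives $Z_s(\xi)=cZ_{s-1}(\xi')$, and we set $W_s(\xi)=16c^2W_{s-1}(\xi')$.

\emph{Hits.} Expand $K_s=\sum_{i,j\ne0}\widehat K_{ij}\,\omega^{ix_u+jx_v}$. Each coefficient has modulus at most $1$, and has mean zero over the permutation. We have the first identity below, and we take the second as a definition:
\begin{align*}
Z_s(\xi)&=Z_{s-1}(\xi)+c\sum_{i,j\ne0}\widehat K_{ij}\,Z_{s-1}(\xi+ie_u+je_v),\\
W_s(\xi)&=W_{s-1}(\xi)+\Lambda c^2\sum_{i,j\ne0}W_{s-1}(\xi+ie_u+je_v).
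\end{align*}

By induction, $W_s(\xi)=0$ implies $Z_s(\xi)=0$, and both vanish while the support of $\xi$ contains an untouched vertex. Consequently $W_s(\xi)$ is nondecreasing in $s$. Moreover, at most one non-hit changes $Z_s(\xi)$, and it changes it from the value $0$.

Now unroll the recursion for $W_Q(0)$. Each term uses a set $F$ of edges, and each used edge changes the coordinates of both its endpoints by nonzero amounts. All coordinates start and end at zero, so $F$ is leafless. A given $F$ arises from at most $q^{2h(F)}$ terms. Hence $W_Q(0)\le W$.

Let $p=\lceil3\log_2n\rceil$, and let $\rho_T(\xi)=\max_{s\le T}|Z_s(\xi)|/\sqrt{W_s(\xi)}$ with $0/0=0$. We prove by induction on $T$ that $\norm{\rho_T(\xi)}_{L^p}\le2$ for all $\xi$. This is clear for $T=0$. Fix $\xi$, and let $\rho^*$ be the maximum of $\rho_{T-1}(\xi')$ over all $\xi'$ that differ from $\xi$ in at most two coordinates. There are at most $n^2q^2\le2^p$ of these, so $\norm{\rho^*}_{L^p}\le4$.

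Write $Z_s(\xi)=X_s+M_s$, where $M_s$ is the sum of the increments at hits. If $\xi=0$, then $X_s=1\le\sqrt{W_s(\xi)}$. Otherwise $X_s$ comes from at most one non-hit, and $|X_s|\le\rho^*\sqrt{W_s(\xi)}/4$. In both cases, $\max_{s\le T}|X_s|/\sqrt{W_s(\xi)}$ has $L^p$ norm at most $1$.

The process $M_s$ is a martingale. By Cauchy--Schwarz,
\[
|M_s-M_{s-1}|^2\le\frac{(q\rho^*)^2}\Lambda\bigl(W_s(\xi)-W_{s-1}(\xi)\bigr).
\]
The value $W_s(\xi)$ is known before the permutation of step $s$ is drawn. So for each integer $j$, we may stop $M$ just before $W_s(\xi)$ exceeds $2^j$. The stopped martingale has quadratic variation at most $(q\rho^*)^22^j/\Lambda$. The Burkholder--Davis--Gundy inequality \cite{Bur} bounds the $L^p$ norm of the maximum of a martingale by $O(p)$ times that of the square root of its quadratic variation. Here the bound is $O(pq\,2^{j/2}/\sqrt\Lambda)$.

Nonzero values of $W_s(\xi)$ lie between $c^{2Q}$ and $(2q^2\Lambda)^Q$, so at most $n^2\le2^p$ values of $j$ are relevant. Taking the maximum over them loses a factor of at most $2$ in $L^p$. We conclude that
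\begin{equation}\label{eq:mart}
\Bigl\lVert\max_{s\le T}\frac{|M_s|}{\sqrt{W_s(\xi)}}\Bigr\rVert_{L^p}=O\Bigl(\frac{pq}{\sqrt\Lambda}\Bigr)=o(1).
\end{equation}
This completes the induction. For $\xi=0$ we have $M_Q=Z-1$, so \eqref{eq:mart} proves the lemma.
\end{proof}

\subsection{Counting Leafless Subgraphs}

It remains to show that $W\le2$ w.h.p. We first remove the extra weight on the hits.

\begin{lemma}\label{lem:hits}
W.h.p., every connected set $F$ of revealed edges has $(q^2\Lambda)^{h(F)}\le2^{|F|}(\log n)^{O(1/\delta)}$.
\end{lemma}
\begin{proof}
Name the touched vertices $1,\dots,2Q$ in the order in which they are first touched, a tail before its head. Directed from tail to head, the non-hits form a forest with in-degrees at most one. Let $F$ be connected, with $f$ edges and $h$ hits. Choose a spanning tree of $F$ that contains all its non-hits, and say that it uses $h'$ hits. Record each remaining hit as a dangling edge at its tail.

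The result is a tree with $f$ edges, each marked with a matching, a direction, and one of three types. There are at most $(24d)^f$ such patterns. The non-hits split the vertices of $F$ into $h'+1$ trees, each with a unique source. There are at most $(2Q)^{h'+1}$ ways to name these sources.

Given the pattern and the names, every vertex of $F$ is recognized at the moment it is first touched. Hence every hit of $F$ is recognized when its query is made. A hit in the spanning tree must return one specific vertex, which has conditional probability at most $4/n$. A dangling hit must return a touched vertex, which has conditional probability at most $\eta=8Q/n$. So the probability that some $F$ has these values of $f$ and $h$ is at most $2Q(24d)^f\eta^h$.

By a union bound, w.h.p.\ every connected $F$ satisfies $\eta^h\ge n^{-2}(48d)^{-f}$. This means $h\le O(1/\delta)+O(f\log d/(\delta\log n))$. Since $q^2\Lambda=\polylog n$, the lemma follows.
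\end{proof}

Let $\zeta=32c^2$ and $\zeta'=e^2\zeta$. Let $\mathcal C$ be the sum of $\zeta'^{|F|}$ over all revealed cycles $F$, including those of length two. Let $A_s$ be the adjacency matrix of the first $s$ revealed edges, and let $\mathcal G_s=\sum_{j\ge1}(\zeta'A_s)^j$.

\begin{lemma}\label{lem:cycles}
W.h.p.\ $\norm{\mathcal G_Q}\le1$ and $\mathcal C\le n^{-\delta/2}$.
\end{lemma}
\begin{proof}
The probability that some set of $j\le2Q$ base vertices spans at least $2j$ edges is at most
\[
\sum_{j\le2Q}\binom nj\binom{dj}{2j}\Bigl(\frac{4j}n\Bigr)^{2j}\le\sum_{j\le2Q}\Bigl(\frac{4e^3d^2j}n\Bigr)^j=o(1).
\]
If there is no such set, Hall's theorem orients the revealed edges with out-degrees at most two. Proposition~\ref{prop:orient} then gives $\norm{A_Q}\le3\sqrt d$. By the choice of $c$ we have $3\sqrt d\,\zeta'\le1/2$, and so $\norm{\mathcal G_Q}\le1$.

Next, count only the cycles completed at steps $s$ with $\norm{A_{s-1}}\le3\sqrt d$. W.h.p.\ this is all of $\mathcal C$. The conditional expected contribution of such a step is at most $(4/n)\sum_v\mathcal G_{s-1}(u_s,v)$. The entries of $\mathcal G_s$ are nondecreasing in $s$, and each vertex is a tail at most $d$ times. For the last such step, $\mathcal G_{s-1}$ has norm at most $1$ and is supported on at most $2Q$ vertices, so its entries sum to at most $2Q$. The expected total is therefore at most $8dQ/n$. Apply Markov's inequality.
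\end{proof}

\begin{lemma}\label{lem:leafless}
If $\norm{\mathcal G_Q}\le1$, then $\sum_F\zeta^{|F|}\le e^{2\mathcal C}(e^{\mathcal C}-1)$, where $F$ ranges over the nonempty leafless sets of revealed edges.
\end{lemma}
\begin{proof}
For a vertex set $U$, let $\mathcal E(U)$ consist of the sets of revealed edges in which every vertex outside $U$ has even degree. Each such set is an edge-disjoint union of cycles and of paths with both ends in $U$. Hence
\begin{equation}\label{eq:even}
\sum_{F\in\mathcal E(U)}\zeta'^{|F|}\le\exp\bigl(\mathcal C+\one_U^\top\mathcal G_Q\one_U\bigr)\le e^{\mathcal C+|U|}.
\end{equation}

We split a nonempty leafless $F$ into three parts. Let $F_0$ be a maximal subset of $F$ with all degrees even, and let $U$ be its vertex set. Then $F_0$ is nonempty, $|U|\le|F_0|$, and $F\setminus F_0$ is a forest whose leaves lie in $U$.

Root each tree of this forest at a leaf, and build $F_1$ from the top down, leaving out the edge at the root. At a vertex with one child, include the child edge exactly when the parent edge is included. At a vertex with several children, include child edges until the vertex has degree two in $F_1$. Then $F_1\in\mathcal E(U)$. Every vertex of the forest outside $U\cup V(F_1)$ has degree two in it. So the remaining edges form a set $F_2\in\mathcal E(U\cup V(F_1))$.

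Now apply \eqref{eq:even} to $F_2$, then to $F_1$, and then to $F_0$, using $|V(F_1)|\le2|F_1|$:
\[
\sum_F\zeta^{|F|}\le\sum_{F_0\ne\emptyset}\zeta^{|F_0|}\sum_{F_1}\zeta^{|F_1|}e^{\mathcal C+|F_0|+2|F_1|}\le e^{2\mathcal C}\sum_{F_0\ne\emptyset}\zeta'^{|F_0|}\le e^{2\mathcal C}(e^{\mathcal C}-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
A leafless set is a disjoint union of connected leafless sets. By Lemmas~\ref{lem:hits}--\ref{lem:leafless}, w.h.p.
\[
W\le\exp\bigl((\log n)^{O(1/\delta)}\cdot O(n^{-\delta/2})\bigr)\le2.
\]
Lemma~\ref{lem:adaptive} then gives $Z\to1$ in probability. So the total variation distance between the two views, which equals $\E\max\{0,1-Z\}$, tends to $0$.

By Lemma~\ref{lem:gap}, the \textsc{No} optimum is at most $O(\ln q/(cd))=O(q^{-3/4}\log^{1/4}q)$ times the \textsc{Yes} optimum, both for the lift and for the Unique Games instance. A better approximation would distinguish the two distributions. The lift has $qn$ vertices and $\delta>0$ was arbitrary, so the theorem follows.
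\end{proof}

\end{document}
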